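\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand\bC{\mathbb C}
\newcommand\bH{\mathbb H}
\newcommand\bS{\mathbb S}
\newcommand\cA{\mathcal A}
\newcommand\TL{\mathrm{TL}}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\title{Topological generation and maximal quasi-subgroups\\ of quantum permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the maximal quasi-subgroups (idempotent states) of the quantum permutation group $S_N^+$ for every $N\ge5$. This gives a necessary and sufficient condition for an arbitrary family of quantum permutations to generate $S_N^+$. No closed quantum subgroup occurs in the list. In particular the strong form of the maximality conjecture for $S_N<S_N^+$ is false: the quasi-subgroups between the two contain a copy of the subgroup lattice of a free group, and infinitely many of them have finite-dimensional matrix models.
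\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{magic unitary} is an $N\times N$ matrix of projections on a Hilbert space whose rows and columns sum to $1$. The entries of the universal one generate the Hopf $*$-algebra $\cA$ of Wang's quantum permutation group $S_N^+$ \cite{Wan}. A state on $\cA$ is a magic unitary together with a cyclic unit vector, and plays the part of a random permutation. States can be convolved, and this paper is concerned with the following question: when does a given family of them generate $S_N^+$?

Several known problems are instances of this one. For the Haar states of quantum subgroups it is the problem of \emph{topological generation}, which Brannan, Chirvasitu and Freslon \cite{BCF} solved for the pair $S_N$, $S_{N-1}^+$ in order to prove that the dual of $S_N^+$ is residually finite. For the trace of a matrix model it is the problem of \emph{inner faithfulness} \cite{BFS}. For a single state it asks whether the corresponding random walk is \emph{ergodic}.

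In a compact group, a family of measures fails to generate exactly when it is supported on a proper closed subgroup. In a compact quantum group there are more obstructions, because an idempotent state need not come from a quantum subgroup \cite{Pal}. General idempotent states are called \emph{quasi-subgroups} \cite{KS,Mc1}, and they correspond to embeddable quantum homogeneous spaces \cite{FS}. They were classified for $SU_q(2)$ and $SO_q(3)$ in \cite{FST}. For Temperley--Lieb representation categories, abstract homogeneous spaces are classified by weighted graphs \cite{DY}, but that classification does not say which of them embed.

The best known question in the subject is the \emph{maximality conjecture} of Banica and Bichon \cite{BB}, according to which no quantum group lies strictly between $S_N$ and $S_N^+$. Banica's proof of the case $N=5$ \cite{Ban} is a key input to \cite{BCF}; see \cite{Mc2} for recent progress. McCarthy \cite{Mc1} formulated a stronger statement, namely that $S_N$ and any non-classical state generate $S_N^+$. Equivalently, there would be no \emph{exotic quasi-subgroup} strictly between the two. Our first result (Theorem \ref{th.cover} and Corollary \ref{cor.lattice}) disproves this, already for $N=5$. Write $p$ for the partition function.

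\begin{theoremN}
For $N\ge5$, the quasi-subgroups between $S_N$ and $S_N^+$ contain an interval anti-isomorphic to the subgroup lattice of the free group of rank
\[
r_N=1+p(0)+\dots+p(N-2)-p(N)\ge1 .
\]
A subgroup of index $m$ gives an idempotent state whose GNS representation has dimension $m\cdot N!$. For $N\ge6$ there is a continuum of exotic quasi-subgroups, and every finite lattice occurs as an interval among them.
\end{theoremN}

The main result describes all obstructions to generation. Let $A_0\subset A_1\subset\cdots$ be the Jones tower of $\bC\subset\bC^N$, on which $S_N^+$ acts, and let $f_n\in A_n$ be the Jones--Wenzl projection. Call a nonzero proper subprojection $P$ of $f_n$ \emph{balanced} if its conditional expectation onto $A_{n-1}$ is a multiple of $f_{n-1}$, and \emph{small} if its trace is less than half that of $f_n$. We prove (Theorem \ref{th.max} and Corollary \ref{cor.gen}):

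\begin{theoremN}
For $N\ge5$, taking stabilizers gives a bijection from the small balanced projections onto the maximal quasi-subgroups of $S_N^+$. A family of states generates $S_N^+$ if and only if no small balanced projection is fixed by all of them.
\end{theoremN}

For $n=1$ these are the stabilizers of subsets of size less than $N/2$, exactly as for the intransitive maximal subgroups of $S_N$. The rest of the picture is unlike the classical one (Theorems \ref{th.nosub} and \ref{th.deep}).

\begin{theoremN}
For $N\ge5$, no closed quantum subgroup of $S_N^+$ is maximal as a quasi-subgroup. For every $k$ there is a maximal quasi-subgroup whose idempotent state agrees with the Haar state on all monomials of degree at most $k$.
\end{theoremN}

Thus no finite list of moments can certify that a state is ergodic. We stress that the maximality conjecture itself is not settled here, since the exotic objects we construct are not quantum subgroups.

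Section \ref{se.prel} translates quasi-subgroups into towers of finite-dimensional algebras. Section \ref{se.sn} builds the exotic quasi-subgroups from coverings of the principal graph of $S_N$. Section \ref{se.max} contains the classification and its consequences.

\section{Preliminaries}\label{se.prel}

\subsection{Generalities}

Throughout, $N\ge5$ and $\delta=\sqrt N=q+q^{-1}$ with $0<q<1$. Then $q\le(\sqrt5-1)/2$, and therefore
\begin{equation}\label{eq:q}
q^{-1}-q\ge1,\qquad q^2<\delta^{-1}<\tfrac12 .
\end{equation}
Let $V=\bC^N$, with basis $|1\rangle,\dots,|N\rangle$, and let $u=(u_{ij})$ be the fundamental representation of $S_N^+$. The Haar state $h$ is a trace, and the antipode $S$ commutes with the involution. The intertwiners $V^{\otimes k}\to V^{\otimes l}$ are the linear combinations of non-crossing partition maps \cite{BC}. We call them \emph{non-crossing maps}.

For a state $\varphi$ on $\cA$, put $\widehat\varphi_k=(\id\otimes\varphi)(u^{\otimes k})$. This is a contraction of $V^{\otimes k}$, and convolution of states corresponds to composition of these operators. In particular, $\omega$ is idempotent if and only if every $\widehat\omega_k$ is an orthogonal projection.

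\begin{definition}[\cite{KS,Mc1}]
The \emph{quasi-subgroup} of an idempotent state $\omega$ is the set of states
\[
\bS_\omega=\{\varphi:\ \varphi*\omega=\omega=\omega*\varphi\}.
\]
It is \emph{proper} if $\omega\ne h$, and \emph{maximal} if it is maximal among the proper ones. A family of states \emph{generates} $S_N^+$ if it lies in no proper quasi-subgroup.
\end{definition}

We identify a quantum subgroup $\bH<S_N^+$ with the quasi-subgroup of its Haar state, and write $S_N^+$ for $\bS_h$.

\subsection{The Jones tower}

Let $D\subset\End(V)$ be the diagonal algebra, with minimal projections $p_l$. Set
\[
A_{2m}=\End(V^{\otimes m}),\qquad A_{2m+1}=\End(V^{\otimes m})\otimes D,
\]
with the obvious inclusions, normalized trace $\tau$ and trace-preserving conditional expectations $E:A_k\to A_{k-1}$. With $J$ the all-ones matrix, the Jones projections $e_k\in A_{k+1}$ are
\[
e_{2m-1}=1^{\otimes(m-1)}\otimes\tfrac1NJ,\qquad e_{2m}=1^{\otimes(m-1)}\otimes\sum_lp_l\otimes p_l .
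\]
The projection $e_k$ commutes with $A_{k-1}$, and $E(e_k)=1/N$. For $x\in A_k$ and $y\in A_{k+1}$,
\begin{equation}\label{eq:jones}
e_kxe_k=E(x)e_k,\qquad ye_k=N\,E(ye_k)e_k .
\end{equation}
We also have the Pimsner--Popa inequality $E(x)\ge x/N$ for $x\ge0$ \cite{PP}.

Let $\TL_k\subset A_k$ be the unital algebra generated by $e_1,\dots,e_{k-1}$. Define $\rho_1=\delta$ and $\rho_{k+1}=\delta-1/\rho_k$, so that $\rho_k>q^{-1}$ for all $k$. The Jones--Wenzl projections \cite{Wen} are given by $f_0=f_1=1$ and
\begin{equation}\label{eq:wenzl}
f_{k+1}=f_k-\frac{\delta}{\rho_k}f_ke_kf_k .
\end{equation}
We use the following standard facts:
\begin{itemize}
\item $\TL_k=\bC f_k\oplus\TL_{k-1}e_{k-1}\TL_{k-1}$ as algebras for $k\ge2$ (products of subspaces denote linear spans);
\item $E(f_k)=\delta^{-1}\rho_kf_{k-1}$;
\item $f_k-f_{k+1}$ is a projection, equivalent to $f_{k-1}e_k$ in $\TL_{k+1}$.
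\end{itemize}

Finally, we identify $A_k$ with $V^{\otimes k}$ by a map $x\mapsto\xi_x$. If $i,j$ are words of length $m$ and $\bar j$ is the reverse of $j$, this map is
\[
|i\rangle\langle j|\mapsto|i\,\bar j\rangle,\qquad |i\rangle\langle j|\otimes p_l\mapsto|i\,l\,\bar j\rangle .
\]
It carries $\TL_k$ onto the $S_N^+$-invariant vectors. The inclusions, the expectations and the product become non-crossing maps, and the adjoint becomes the antilinear map $\sharp:|i\rangle\mapsto|\bar i\rangle$. We regard $\widehat\varphi_k$ as an operator on $A_k$. On $A_{2m}$ it reads
\begin{equation}\label{eq:channel}
\widehat\varphi_{2m}(x)=(\id\otimes\varphi)\big(U(x\otimes1)U^*\big),\qquad U=u^{\otimes m}.
\end{equation}

\subsection{Quasi-subgroups as towers}

\begin{definition}
A \emph{tower} is a sequence $Q$ of $*$-algebras $\TL_k\subset Q_k\subset A_k$ with $Q_k\subset Q_{k+1}$ and $E(Q_{k+1})\subset Q_k$. For a state $\varphi$ we put $Q_k(\varphi)=\{x\in A_k:\widehat\varphi_k(x)=x\}$, and say that $\varphi$ \emph{fixes} these elements.
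\end{definition}

Such sequences are Markov towers in the sense of \cite{CHPS}, a notion going back to Popa \cite{Pop}. The next result is a concrete form of the correspondences in \cite{FS,DY,CHPS}. We give a direct proof.

\begin{proposition}\label{pr.dict}
For every state $\varphi$ the sequence $Q(\varphi)$ is a tower. The map $\omega\mapsto Q(\omega)$ is a bijection from idempotent states onto towers, and $\varphi\in\bS_\omega$ if and only if $Q(\omega)\subset Q(\varphi)$.
\end{proposition}

\begin{proof}
Call a family of subspaces $F_k\subset V^{\otimes k}$ a \emph{system} if $F_0=\bC$ and the family is stable under non-crossing maps, tensor products and $\sharp$.

\textbf{(Step 1: systems are the same as towers.)} By the description of the operations of $A_k$ above, a system is a tower. Conversely, let $Q$ be a tower and $F_k=\{\xi_x:x\in Q_k\}$. Put $\theta_k=(\sum_l|l\rangle)^{\otimes k}$. We claim that
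\begin{equation}\label{eq:column}
\xi\in F_k\iff|\xi\rangle\langle\theta_k|\in Q_{2k}.
\end{equation}
Let $\kappa\in V^{\otimes k}$ correspond to the unit of $A_k$. Regarding $x\in A_k$ as an element of $A_{2k}$, we have $\xi_x=x\kappa$. The expectation of $|\kappa\rangle\langle\kappa|$ onto $A_k$ is a nonzero scalar, so $x$ is proportional to the expectation of $|\xi_x\rangle\langle\kappa|$. Since $|\kappa\rangle\langle\theta_k|$ and its adjoint lie in $\TL_{2k}$, the claim follows.

Let $\xi\in F_k$ and let $T:V^{\otimes k}\to V^{\otimes l}$ be non-crossing. Multiply $|\xi\rangle\langle\theta_k|\otimes1\in Q_{2k+2l}$ on the left by the non-crossing map $\alpha\otimes\beta\mapsto\langle\theta_l,\beta\rangle\,T\alpha\otimes\theta_k$, and on the right by $|\theta_{k+l}\rangle\langle\theta_{k+l}|$. The result is a nonzero multiple of $|T\xi\rangle\langle\theta_l|\otimes|\theta_k\rangle\langle\theta_k|$. Taking the expectation onto $A_{2l}$ and using \eqref{eq:column}, we get $T\xi\in F_l$.

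In particular $\theta_k\otimes\zeta\in F_{k+l}$ for $\zeta\in F_l$. Multiplying $|\theta_k\otimes\zeta\rangle\langle\theta_{k+l}|$ on the left by $|\xi\rangle\langle\theta_k|\otimes1$ then gives $\xi\otimes\zeta\in F_{k+l}$. Stability under $\sharp$ is clear.

\textbf{(Step 2: fixed vectors form a system.)} The maps $\widehat\varphi_k$ commute with non-crossing maps and with $\sharp$. If $\eta$ is the GNS vector of $\varphi$, then $\widehat\varphi_k\xi=\xi$ if and only if $u^{\otimes k}(\xi\otimes\eta)=\xi\otimes\eta$. This condition passes to tensor products.

\textbf{(Step 3: every system arises.)} The orthogonal projections onto the spaces $F_k$ commute with all intertwiners. By Peter--Weyl theory they are the operators $\widehat\omega_k$ of a unique unital linear functional $\omega$ on $\cA$, and $\omega*\omega=\omega$. It remains to prove that $\omega$ is positive.

By the orthogonality relations, $\Phi=(\id\otimes\omega)\Delta$ is the orthogonal projection, in $L^2(h)$, onto the span $B$ of the coefficients $(\langle\zeta|\otimes1)u^{\otimes k}(|\xi\rangle\otimes1)$ with $\xi\in F_k$. As $F$ is a system, $B$ is a unital $*$-subalgebra. Hence $\Phi$ is the restriction of the trace-preserving conditional expectation onto $B''$, and is completely positive. For $a\in\cA$ we have $\omega(a)1=\sum S(a_{(1)})\Phi(a_{(2)})$. If $\Delta(b)=\sum_ib_i\otimes c_i$, traciality of $h$ gives
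\[
\omega(b^*b)=h\Big(\sum_{i,j}S(b_j)S(b_i)^*\Phi(c_i^*c_j)\Big)=h\Big(\sum_{i,j}S(b_i)^*\Phi(c_i^*c_j)S(b_j)\Big)\ge0 .
\]

An idempotent state is determined by its fixed vectors, so we have the bijection. The last assertion holds because a contraction and its adjoint fix the same vectors.
\end{proof}

So inclusion of quasi-subgroups is reverse inclusion of towers, and $Q(h)=\TL$. A family of states generates $S_N^+$ if and only if $\bigcap Q(\varphi)=\TL$. For Haar states of quantum subgroups this is topological generation as defined in \cite{BCF}. For a single state it means, by the mean ergodic theorem, that the Ces\`aro means of $\varphi^{*k}$ converge to $h$.

\subsection{Principal graphs}

We recall the standard structure theory of a tower $Q$; see \cite{GHJ,CHPS}. By \eqref{eq:jones}, $I_{k+1}=Q_ke_kQ_k$ is an ideal of $Q_{k+1}$, and $I_k\subset I_{k+1}$. The map $x\mapsto xe_k$ matches the simple summands (\emph{blocks}) of $Q_{k-1}$ with those of $I_{k+1}$, and we give matching blocks the same label. The labels are the vertices of a connected bipartite graph $\Gamma$ with a root $*$, the \emph{principal graph}. We also write $\Gamma$ for its adjacency matrix. It has the following properties.
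\begin{itemize}
\item The blocks of $Q_k$ are the endpoints of paths of length $k$ from $*$, and $\Gamma$ gives the inclusion matrix of $Q_k\subset Q_{k+1}$. The blocks outside $I_k$ are the vertices at distance $k$ from $*$, and they lie under $f_k$.
\item A minimal projection in the block $v$ of $Q_k$ has trace $\delta^{-k}d(v)$, where $d>0$, $d(*)=1$ and $\Gamma d=\delta d$.
\item If $\nu_k(v)$ is the rank of $f_k$ in the block $v$, then $\nu_{k+1}=\Gamma\nu_k-\nu_{k-1}$.
\end{itemize}
For a quantum subgroup $\bH$ we have $Q_{2m}=\End_\bH(V^{\otimes m})$. The even vertices are then the irreducible representations of $\bH$, and $\Gamma^2$ describes tensoring by $V$ on the right.

\begin{lemma}\label{le.dim}
The GNS representation of an idempotent state $\omega$ has dimension $\sum d(v)^2$, the sum being over the even vertices of its principal graph.
\end{lemma}

\begin{proof}
With $U$ as in \eqref{eq:channel}, the vectors $U_{ij}^*\eta$ span the image of the polynomials of degree at most $m$. Their Gram matrix is the Choi matrix of $\widehat\omega_{2m}$. This map is the trace-preserving conditional expectation onto $Q_{2m}$, that is, the average over the unitary group of the commutant of $Q_{2m}$ in $A_{2m}$. Its Choi rank is therefore the dimension of that commutant. A minimal projection in the block $v$ has rank $d(v)$ on $V^{\otimes m}$, so this dimension is $\sum d(v)^2$ over the blocks of $Q_{2m}$. Now let $m\to\infty$.
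\end{proof}

\section{Quasi-subgroups containing the symmetric group}\label{se.sn}

\subsection{Coverings of Young's graph}

The tower of $S_N$ consists of the algebras $\End_{S_N}(V^{\otimes m})$ and $\End_{S_{N-1}}(V^{\otimes m})$. Its principal graph $Y_N$ is the induction--restriction graph of $S_{N-1}<S_N$ \cite{Jon}. The even vertices are the partitions $\lambda$ of $N$, with $d(\lambda)=\dim\lambda$ and root $(N)$. The odd vertices are the partitions of $N-1$. Two partitions are joined, by a single edge, when they differ by one box. Let $\Pi=\pi_1(Y_N,*)$.

\begin{theorem}\label{th.cover}
There is a proper quasi-subgroup $\widetilde\bS\supset S_N$ and an order-reversing bijection $\Lambda\mapsto\bS^\Lambda$ from the subgroups of $\Pi$ onto the quasi-subgroups between $S_N$ and $\widetilde\bS$. The GNS representation of the idempotent state of $\bS^\Lambda$ has dimension $[\Pi:\Lambda]\cdot N!$. For $\Lambda\ne\Pi$, the quasi-subgroup $\bS^\Lambda$ is not a quantum subgroup.
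\end{theorem}

\begin{proof}
Let $Q$ be the tower of $S_N$. In the path model \cite{GHJ}, $Q_k$ has matrix units $[\gamma,\gamma']$ indexed by pairs of paths of length $k$ from $*$ with a common endpoint. The inclusion is $[\gamma,\gamma']=\sum_\alpha[\gamma\alpha,\gamma'\alpha]$, where $\alpha$ runs over edges. The expectation of $[\gamma\alpha,\gamma'\alpha']$ is a positive multiple of $[\gamma,\gamma']$ if $\alpha=\alpha'$, and zero otherwise. Define the \emph{degree} of $[\gamma,\gamma']$ to be the class of the loop $\gamma\bar\gamma'$ in $\Pi$, and put
\[
Q_k^\Lambda=\mathrm{span}\{[\gamma,\gamma']:\ \deg[\gamma,\gamma']\in\Lambda\}.
\]

These spaces are $*$-algebras, compatible with the inclusions and with $E$. The projection $e_k$ commutes with $Q_{k-1}$ and carries its block $v$ into the block $v$ of $Q_{k+1}$. It is therefore a combination of units $[\gamma\sigma,\gamma\sigma']$, where $\sigma,\sigma'$ are closed paths of length two. As $Y_N$ has no multiple edges, these units have trivial degree. So $Q^\Lambda$ is a tower. Let $\bS^\Lambda$ be its quasi-subgroup, and put $\widetilde\bS=\bS^{\{1\}}$. Every loop has even length, so every element of $\Pi$ is a degree, and $Q^\Lambda\subset Q^{\Lambda'}$ holds exactly when $\Lambda\subset\Lambda'$.

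Now let $Q'$ be any tower with $Q^{\{1\}}\subset Q'\subset Q$. It contains the diagonal units, so it is spanned by matrix units. Moreover $[\gamma,\gamma']\in Q'$ if and only if $[\gamma\alpha,\gamma'\alpha]\in Q'$: cut by a diagonal unit in one direction, and apply $E$ in the other.

We claim that membership in $Q'$ depends only on the degree. Take two units $[\gamma,\gamma']$ and $[\beta,\beta']$ of the same degree. Prolong the first by $\bar\gamma'$ and the second by $\bar\beta'$, and then add backtracks to equalize the lengths. This reduces us to the case where all four paths are loops, $\gamma'$ and $\beta'$ are null-homotopic, and $\gamma$ is homotopic to $\beta$. Then
\[
[\beta,\beta']=[\beta,\gamma]\,[\gamma,\gamma']\,[\gamma',\beta'],
\]
and the outer factors lie in $Q^{\{1\}}$. This proves the claim. The degrees occurring in $Q'$ are stable under inverses. They are stable under products too, since any $g,g'\in\Pi$ are the degrees of two composable units. They thus form a subgroup $\Lambda$, and $Q'=Q^\Lambda$.

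Two paths belong to the same block of $Q_k^\Lambda$ exactly when their lifts to the covering of $Y_N$ defined by $\Lambda$ have the same endpoint. This covering has $[\Pi:\Lambda]$ vertices above each $\lambda$, each with weight $\dim\lambda$. Lemma \ref{le.dim} now gives the dimension.

Finally, the ball of radius $4$ around the root is a tree: it is the path $(N)$, $(N-1)$, $(N-1,1)$, $(N-2,1)$, followed by the two vertices $(N-2,2)$ and $(N-2,1,1)$. Hence $Q_4^\Lambda=Q_4$ contains the flip of $V\otimes V$, which is not in $\TL_4$. So $\bS^\Lambda$ is proper. A quantum subgroup for which the flip is an intertwiner is classical, so $\bS^\Lambda$ can be a quantum subgroup only if it equals $S_N$.
\end{proof}

\begin{corollary}\label{cor.lattice}
The group $\Pi$ is free of rank $r_N$, where $r_5=1$ and $r_N\ge2$ for $N\ge6$. So for every $N\ge5$ there are infinitely many exotic quasi-subgroups with finite-dimensional GNS representation. For $N\ge6$ there is a continuum of exotic quasi-subgroups, and every finite lattice is an interval among them.
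\end{corollary}

\begin{proof}
An edge of $Y_N$ is a partition of $N$ together with one of its part sizes $i$. Deleting a part of that size leaves an arbitrary partition of $N-i$. So there are $p(0)+\dots+p(N-1)$ edges and $p(N)+p(N-1)$ vertices, and the rank is $r_N$. One finds $r_5=1$ and $r_6=2$. Adding a box to the first row embeds $Y_N$ in $Y_{N+1}$, so $r_N$ is nondecreasing.

For $N\ge6$, the group $\Pi$ has a proper, nontrivial subgroup that is free of infinite rank. That subgroup surjects onto every countable group, and in particular has a continuum of subgroups. Every finite lattice is an interval in the subgroup lattice of a countable group \cite{RT}. Apply this to the dual of the given lattice.
\end{proof}

\subsection{A six-dimensional matrix model}

One exotic quasi-subgroup has a very simple description. Let $\varphi$ be a state with GNS vector $\eta$, and let $\Sigma\in A_{2m}$ permute the tensor factors of $V^{\otimes m}$. Since $U(\Sigma\otimes1)U^*$ is unitary, \eqref{eq:channel} shows that $\varphi$ fixes $\Sigma$ if and only if
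\[
(\Sigma\otimes1)U^*(\zeta\otimes\eta)=U^*(\Sigma\zeta\otimes\eta)\qquad\text{for all }\zeta\in V^{\otimes m}.
\]
This says that a monomial of degree $m$, applied to $\eta$, is unchanged when its factors are permuted accordingly. Two things follow. The states in the quasi-subgroup $S_N$ have commutative GNS representation. And the stabilizer of the flip is the proper quasi-subgroup
\[
\bS_{\rm com}=\{\varphi:\ u_{ij}u_{kl}\eta=u_{kl}u_{ij}\eta\ \text{ for all }i,j,k,l\},
\]
which contains $S_N$.

\begin{example}
On $\ell^2(S_3)$, let $v_{kl}$ be multiplication by the indicator function of $\{\sigma:\sigma(l)=k\}$. Let $p$ be the projection onto the sign character, and $\eta$ the normalized constant function. Consider the block diagonal magic unitary
\[
(v_{kl})_{k,l\le3}\ \oplus\ \begin{pmatrix}1-p&p\\p&1-p\end{pmatrix}\ \oplus\ 1_{N-5}.
\]
Its entries generate $M_6(\bC)$. Each set $\{\sigma:\sigma(l)=k\}$ consists of one even and one odd permutation, so $pv_{kl}\eta=0=v_{kl}p\eta$. The vector state of $\eta$ therefore lies in $\bS_{\rm com}$. It is a non-classical state, from an irreducible matrix model, which together with $S_N$ does not generate $S_N^+$.
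\end{example}

\section{Maximal quasi-subgroups}\label{se.max}

\subsection{Balanced projections}

\begin{definition}
A \emph{balanced projection of depth $n\ge1$} is a projection $P\in A_n$ such that $P\le f_n$, $P\notin\{0,f_n\}$ and
\[
E(P)=\delta^{-1}r(P)f_{n-1}
\]
for some scalar $r(P)$. It is \emph{small} if $\tau(P)<\tau(f_n)/2$, that is, if $r(P)<\rho_n/2$. We write $\bS_P$ for the set of states fixing $P$.
\end{definition}

If $P$ is balanced then so is $f_n-P$, with $r(f_n-P)=\rho_n-r(P)$. The Pimsner--Popa inequality gives
\begin{equation}\label{eq:pp}
r(P)\ge\delta^{-1}.
\end{equation}

\begin{theorem}\label{th.max}
The map $P\mapsto\bS_P$ is a bijection from the small balanced projections onto the maximal quasi-subgroups of $S_N^+$. Every proper quasi-subgroup is contained in a maximal one.
\end{theorem}

Before the proof we record what this says about generation.

\begin{corollary}\label{cor.gen}
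A family of states generates $S_N^+$ if and only if no small balanced projection is fixed by all its members. In particular, the Ces\`aro means of $\varphi^{*k}$ converge to $h$ if and only if $\varphi$ fixes no small balanced projection.
\end{corollary}

The proof of the theorem takes three lemmas.

\begin{lemma}\label{le.contains}
Every tower $Q\ne\TL$ contains a balanced projection.
\end{lemma}

\begin{proof}
Let $n$ be least with $Q_n\ne\TL_n$. If $n\ge2$, the ideal $I_n$ of $Q_n$ equals $\TL_{n-1}e_{n-1}\TL_{n-1}$, whose unit is $1-f_n$. So for every $n\ge1$, the projection $f_n$ is central in $Q_n$ and $Q_nf_n\ne\bC f_n$. Let $P$ be a nontrivial projection of $Q_nf_n$. Then $E(P)$ lies in $\TL_{n-1}$ and is dominated by a multiple of the minimal projection $f_{n-1}$. Hence it is a multiple of $f_{n-1}$.
\end{proof}

Given a balanced projection $P$ of depth $n$, define
\[
Q^P_k=\TL_k\ \ (k<n),\qquad Q_n^P=\TL_n+\bC P,\qquad Q^P_{k+1}=Q_k^P+Q_k^Pe_kQ_k^P\ \ (k\ge n).
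\]

\begin{lemma}\label{le.tripod}
The sequence $Q^P$ is the smallest tower containing $P$, so $\bS_P$ is a proper quasi-subgroup. Its principal graph is a path from the root to a vertex $c$ at distance $n-1$, with two legs $x_0,x_1,\dots$ and $y_0,y_1,\dots$ attached at $c$. Label them so that $d(x_0)\ge d(y_0)$, and put $x_{-1}=c$. Then the $x$-leg is infinite, and
\begin{equation}\label{eq:eps}
r_j:=\frac{d(x_j)}{d(x_{j-1})}\quad\text{satisfies}\quad 0<\rho_{n+j}-r_j<q^j\qquad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}
We have $E(Q_n^P)\subset\TL_{n-1}$ because $P$ is balanced. Suppose that $Q_k^P$ is an algebra and $E(Q_k^P)\subset Q_{k-1}^P$. Then \eqref{eq:jones} shows that $Q^P_{k+1}$ is an algebra, and $E(e_k)=1/N$ shows that its expectation lies in $Q_k^P$. So $Q^P$ is a tower, and it is clearly the smallest one containing $P$.

The graph is a path up to distance $n-1$. It has two vertices at distance $n$, given by $P$ and $f_n-P$. For $k\ge n$ the natural map $Q^P_k/I_k\to Q^P_{k+1}/I_{k+1}$ is onto. So each of these two vertices is continued by a path, possibly a finite one.

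By the equation $\Gamma d=\delta d$, the vertex $x_{j+1}$ exists if and only if $\delta-1/r_j>0$, and then $r_{j+1}=\delta-1/r_j$. Put $\varepsilon_j=\rho_{n+j}-r_j$. Then
\[
0<\varepsilon_0=\frac{d(y_0)}{d(c)}\le r_0,\qquad\varepsilon_{j+1}=\frac{\varepsilon_j}{\rho_{n+j}\,r_j}.
\]
Hence $0<\varepsilon_1\le1/\rho_n<q$. Whenever $0<\varepsilon_j<q$, we have $r_j>q^{-1}-q\ge1$ by \eqref{eq:q}, and so $0<\varepsilon_{j+1}<q\,\varepsilon_j$. By induction all $r_j$ are positive and \eqref{eq:eps} holds.
\end{proof}

The main point is that a tower $Q^P$ almost never contains a deeper balanced projection.

\begin{lemma}\label{le.rigid}
If $\tau(P)\ne\tau(f_n)/2$, the only balanced projections in $Q^P$ are $P$ and $f_n-P$. If $\tau(P)=\tau(f_n)/2$, there is exactly one more complementary pair. It has depth $n+1$, and one of its members is small.
\end{lemma}

\begin{proof}
The balanced projections of depth at most $n$ in $Q^P$ are clearly $P$ and $f_n-P$. Let $R$ be one of depth $m=n+j$ with $j\ge1$, and put $R'=f_m-R$. There is a single shortest path from the root to each vertex $v$, so the block $v$ is one-dimensional when it first appears. Let $z_v$ be its unit at that level. The rank vectors of the Jones--Wenzl projections begin with
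\[
\nu_{n-1}=c,\qquad\nu_n=x_0+y_0,\qquad\nu_{n+1}=c+x_1+y_1,
\]
where $y_1$ is omitted if it does not exist.

\textbf{(Case 1: $j=1$.)} The algebra $f_mQ_m^Pf_m$ is commutative, with one minimal projection in each of the blocks $c$, $x_1$, $y_1$. We may assume that $R$ has no component in the block $c$. Now
\[
E(z_{x_1})=\delta^{-1}r_1z_{x_0},\qquad E(z_{y_1})=\delta^{-1}\frac{d(y_1)}{d(y_0)}z_{y_0},\qquad f_n=z_{x_0}+z_{y_0}.
\]
So $R$ is balanced exactly when $R=z_{x_1}+z_{y_1}$ and $d(x_1)/d(x_0)=d(y_1)/d(y_0)$. By the eigenvalue equation, this is possible exactly when $d(x_0)=d(y_0)$, which means $\tau(P)=\tau(f_n)/2$. In that case $r(R')=\rho_{n+1}-r_1<q<r_1=r(R)$, so $R'$ is small.

\textbf{(Case 2: $j\ge2$.)} We have $\nu_{n+i}(x_i)=1$ for all $i\ge0$. The recursion for $\nu$ therefore gives
\[
\nu_{n+j}(x_{j-2})=\nu_{n+j-1}(x_{j-3})=\dots=\nu_{n+1}(c)=1 .
\]
Thus $f_m$ has rank one in each of the blocks $x_j$ and $x_{j-2}$ of $Q_m^P$. Each of these two components belongs entirely to $R$ or entirely to $R'$.

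Let $z=z_{x_{j-1}}\in Q^P_{m-1}$. As an element of $Q_m^P$, it is supported in those two blocks. Since $z\le f_{m-1}$,
\[
\tau(zR)=\delta^{-1}r(R)\tau(z)>0,
\]
and likewise $\tau(zR')>0$. So $R$ and $R'$ receive one component each. Say $R$ receives the one in the block $x_j$. Then $zR=z_{x_j}$, and comparing traces gives $r(R)=r_j$. By \eqref{eq:eps} and \eqref{eq:q},
\[
r(R')=\rho_m-r_j<q^2<\delta^{-1}.
\]
This contradicts \eqref{eq:pp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.max}]
By Proposition \ref{pr.dict}, maximal quasi-subgroups correspond to towers that are minimal among those different from $\TL$. By Lemmas \ref{le.contains} and \ref{le.rigid}, every tower different from $\TL$ contains a small balanced projection $P$, and hence contains $Q^P$. If $P$ is small, Lemma \ref{le.rigid} shows that it is the only small balanced projection in $Q^P$. So $Q^P$ determines $P$, and every subtower of $Q^P$ other than $\TL$ contains $P$ and equals $Q^P$.
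\end{proof}

\begin{example}
The balanced projections of depth $1$ are the indicator functions of the nonempty proper subsets $I$ of $\{1,\dots,N\}$. The stabilizer of $I$ is maximal exactly when $|I|\ne N/2$.

The tower of $S_N$ first differs from $\TL$ at depth $4$, where it is spanned by $\TL_4$ and the flip. There $f_4$ splits into two balanced projections, of ranks $N(N-3)/2$ and $(N-1)(N-2)/2$. These ranks are different, so $\bS_{\rm com}$ is maximal.
\end{example}

\subsection{Quantum subgroups}

We now show that the behaviour found for $S_N$ is universal.

\begin{theorem}\label{th.nosub}
No closed quantum subgroup of $S_N^+$ is a maximal quasi-subgroup.
\end{theorem}

\begin{proof}
Suppose that the tower $Q$ of $\bH<S_N^+$ is $Q^P$, with $P$ small of depth $n$, and let $\Gamma$ be its principal graph. Given $k$, choose an even vertex $W=x_j$ with $j\ge2k$. The map $T\mapsto1_W\otimes T$ embeds $\End_\bH(V^{\otimes k})$ in $\End_\bH(W\otimes V^{\otimes k})$. Therefore
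\[
(\Gamma^{4k})_{**}\le(\Gamma^{4k})_{WW}=\binom{4k}{2k}\le2^{4k},
\]
and $\|\Gamma\|\le2$. An infinite connected graph of norm at most $2$ is $A_\infty$, $A_{\infty,\infty}$ or $D_\infty$ \cite{GHJ}. This leaves two cases.

If $n=1$, then $P$ is the diagonal projection associated with a subset $I$. We write $\one_I\in V$ for the indicator vector of $I$.

Otherwise $n=2$ and $y_0$ is a leaf, so that $d(y_0)=d(c)/\delta=1$. Then $P$ is the projection onto a line $\bC v$ orthogonal to the constants, and $|v_i|$ is constant because $P$ is balanced. The orthogonal complement of the constants is the sum of $\bC v$ and an irreducible representation of dimension $N-2$. As the entries of $u$ are self-adjoint, $\bC\bar v$ is a subrepresentation too, so $\bC\bar v=\bC v$. Hence $v$ is proportional to $\one_I-\one_{I^c}$ for some subset $I$.

In both cases $Q_2$ contains $G=|\one_I\rangle\langle\one_I|+|\one_{I^c}\rangle\langle\one_{I^c}|$, and
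\[
Q_2|l\rangle\subset\mathrm{span}\{|l\rangle,\one_I,\one_{I^c}\}\qquad\text{for every }l.
\]
An element of $Q_3=Q_2+Q_2e_2Q_2$ has the form $\sum_lX_l\otimes p_l$, where $X_l=a+\sum_tb_tp_lc_t$ with $a,b_t,c_t\in Q_2$. So every difference $X_l-X_{l'}$ has rank at most $4<N$.

On the other hand, $\bH$ is a quantum subgroup, so $(1\otimes G\otimes1)\sum_i|iii\rangle$ is an invariant vector. The corresponding element of $Q_3$ has $X_l=\sum_iG_{li}p_i$. For $l\in I$ and $l'\notin I$, the difference $X_l-X_{l'}$ is then invertible. This is a contradiction.
\end{proof}

\subsection{Balanced projections of large depth}

It remains to see that the list in Theorem \ref{th.max} is not exhausted at any finite depth.

\begin{theorem}\label{th.deep}
For every $m\ge1$ there is a small balanced projection of depth $2m+1$. Its idempotent state agrees with $h$ on all monomials of degree at most $2m$. In particular, $h$ is a pointwise limit of the idempotent states of maximal quasi-subgroups.
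\end{theorem}

The proof rests on an exact decomposition lemma. For three lines, it is a case of the antidistinguishability criterion of Caves, Fuchs and Schack \cite{CFS}. The matrix equation used below is a cyclic version of the one studied in \cite{ERR}.

\begin{lemma}\label{le.three}
Let $w_1,w_2,w_3$ be projections on a finite-dimensional Hilbert space $H$, with $\|w_iw_j\|<1/2$ for $i\ne j$. Then there are projections $P_1,P_2,P_3$ with sum $1$ such that $P_jw_j=0$ for all $j$.
\end{lemma}

\begin{proof}
Read indices modulo $3$. Let $W_j$ be the range of $w_j$, and let $C_j:W_{j+1}\to W_j$ be the restriction of $w_j$. The hypothesis implies that $\|C_j\|<1/2$ and that the sum $Z=W_1+W_2+W_3$ is direct. By Brouwer's theorem there are operators $\frac12\le D_j\le1$ on $W_j$ with
\[
D_{j+1}=1-C_j^*D_j^{-1}C_j ,
\]
since the right-hand sides define a continuous self-map of the compact convex set of such triples. For $\xi=\xi_1+\xi_2+\xi_3\in Z$ with $\xi_j\in W_j$, put
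\[
T_j\xi=D_j^{1/2}\xi_j+D_j^{-1/2}C_j\xi_{j+1}\in W_j .
\]
Expanding, we find
\[
\sum_j\|T_j\xi\|^2=\sum_j\big(\|\xi_j\|^2+2\,\mathrm{Re}\langle\xi_j,\xi_{j+1}\rangle\big)=\|\xi\|^2 .
\]
So $(T_1,T_2,T_3)$ is an isometry from $Z$ to the orthogonal sum $W_1\oplus W_2\oplus W_3$. The dimensions agree, so it is unitary. The operators $P_{j+2}=T_j^*T_j$ are therefore projections with sum $1_Z$, and $T_j$ vanishes on $W_{j+2}$. Finally, add the projection onto $H\ominus Z$ to $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.deep}]
Write $f=f_{2m}$ and $\pi_j=1^{\otimes(m-1)}\otimes p_j\in A_{2m}$. By \eqref{eq:wenzl},
\[
f_{2m+1}=\sum_j(f-w_j)\otimes p_j,\qquad w_j=\frac{\delta}{\rho_{2m}}f\pi_jf .
\]
Each $w_j$ is a subprojection of $f$, so $\|f\pi_j\|^2\le\rho_{2m}/\delta$.

Let $i\ne j$. The projections $\pi_i,\pi_j$ commute with $f_{2m-1}$, and $\|\pi_ie_{2m-1}\pi_j\|=1/N$. A second use of \eqref{eq:wenzl} gives $\|\pi_if\pi_j\|\le(\delta\rho_{2m-1})^{-1}$. Hence
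\[
\|w_iw_j\|=\frac{\delta^2}{\rho_{2m}^2}\,\|(f\pi_i)(\pi_if\pi_j)(\pi_jf)\|\le\frac1{\rho_{2m}\rho_{2m-1}}<q^2<\frac12 .
\]

Apply Lemma \ref{le.three} to $w_1,w_2,w_3$ on the range of $f$, and put $P=\sum_{j=1}^3P_j\otimes p_j$. Then $P\le f_{2m+1}$ and $E(P)=f/N$. So $P$ is balanced, with $r(P)=1/\delta<\rho_{2m+1}/2$. The statement about moments holds because $Q_k^P=\TL_k$ for $k\le2m$.
\end{proof}

\subsection{Remarks on the maximality conjecture}

The tower of a quantum subgroup has one property that a general tower lacks: as a family of subspaces of the $V^{\otimes k}$, it is stable under cyclic rotation of the tensor factors. Theorem \ref{th.cover} shows that any proof of the maximality conjecture must use this. Non-crossing maps, tensor products and reflections, applied to the flip, never produce all the invariants of $S_N$.

The classification also gives a sufficient condition in terms of finite-dimensional data. Let $S_N<\bH<S_N^+$ with $\bH\ne S_N^+$. By Theorem \ref{th.max}, $\bH$ fixes a small balanced projection, which is then $S_N$-invariant. If this projection has depth $4$, the flip is an intertwiner and $\bH=S_N$. An exotic quantum subgroup would therefore require an $S_N$-invariant balanced projection of depth greater than $4$. We do not know whether such projections exist; those constructed in Theorem \ref{th.deep} are not $S_N$-invariant.

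\end{document}
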